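\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\F}{F_{3,2}}

\begin{document}
\title{Tiling and covering hypergraphs with $F_{3,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the $3$-uniform hypergraph with edges $abc$, $abd$, $abe$, and $cde$. We determine asymptotically the minimum codegree that forces a perfect $\F$-tiling: for every $\eps>0$ and every sufficiently large $n$ divisible by five, a $3$-uniform hypergraph on $n$ vertices with minimum codegree at least $(8/15+\eps)n$ can be partitioned into copies of $\F$, and the constant $8/15$ cannot be lowered. We also prove that minimum codegree $(1/3+\eps)n$ places every vertex in a copy of $\F$. This is optimal as well, and it closes the gap between the bounds $1/3$ and $3/7$ of Falgas-Ravry and Zhao.
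\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tiling problems for graphs and hypergraphs}
An \emph{$F$-tiling} in a graph or hypergraph $H$ is a family of vertex-disjoint copies of $F$, and it is \emph{perfect} if it covers all vertices of $H$. For graphs, the minimum degree needed for a perfect tiling is well understood. Hajnal and Szemer\'edi~\cite{HS} found it for cliques, and K\"uhn and Osthus~\cite{KO} determined it up to an additive constant for every graph $F$.

Much less is known for hypergraphs. Throughout, a \emph{hypergraph} $H=(V,E)$ is $3$-uniform, and we abbreviate the sets $\{a,b\}$ and $\{a,b,c\}$ to $ab$ and $abc$. The \emph{neighbourhood} of a pair of distinct vertices and the \emph{minimum codegree} of $H$ are
\[
N(ab)=\{c\in V\colon abc\in E\}
\qquad\text{and}\qquad
\delta_2(H)=\min_{ab}|N(ab)|\,.
\]
A perfect tiling can only exist if every vertex lies in some copy of $F$, and so there are two thresholds to consider.

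\begin{dfn}
The \emph{tiling threshold} $t(F)$ of a hypergraph $F$ is the infimum of all $d$ such that, for all sufficiently large $n$ divisible by $|V(F)|$, every $n$-vertex hypergraph $H$ with $\delta_2(H)\ge dn$ has a perfect $F$-tiling. The \emph{covering threshold} $c(F)$ is the infimum of all $d$ such that, for all sufficiently large $n$, every vertex of every $n$-vertex hypergraph $H$ with $\delta_2(H)\ge dn$ lies in a copy of $F$.
\end{dfn}

For a single edge the tiling threshold is $1/2$, and R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRSz} obtained the exact codegree condition. Mycroft~\cite{My} determined $t(F)$ for all complete tripartite $F$. For the hypergraphs on four vertices with four and with three edges one has
\[
t(K_4^{(3)})=\tfrac34
\qquad\text{and}\qquad
t(K_4^{(3)-})=\tfrac12\,,
\]
by work of Keevash and Mycroft~\cite{KM} and of Lo and Markstr\"om~\cite{LM13,LM15}. Lang~\cite{La} showed in general that the obstructions to perfect tilings are of three kinds, related to space, divisibility, and covering. Finding the thresholds of these obstructions remains a separate problem for each $F$. The systematic study of covering thresholds was begun by Falgas-Ravry and Zhao~\cite{FZ}.

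\subsection{Independent neighbourhoods}
The hypergraph $\F$ has the vertices $a,b,c,d,e$ and the edges $abc$, $abd$, $abe$, and $cde$. Thus a copy of $\F$ is a pair $ab$ together with an edge $cde$ inside $N(ab)$, and we denote this copy by $(ab\,|\,cde)$. A hypergraph is $\F$-free precisely if all its neighbourhoods are independent, which makes $\F$ a natural analogue of the triangle.

F\"uredi, Pikhurko, and Simonovits~\cite{FPS} proved that the Tur\'an density of $\F$ is $4/9$. Using flag algebras, Falgas-Ravry, Marchant, Pikhurko, and Vaughan~\cite{FMPV} showed that the minimum codegree forcing one copy of $\F$ is $(1/3+o(1))n$. For the lower bound one splits the vertices into almost equal classes $V_1,V_2,V_3$ and takes all triples with two vertices in $V_i$ and one in $V_{i+1}$, with indices modulo three. Every neighbourhood then lies inside one class, and the classes are independent. Falgas-Ravry and Zhao~\cite{FZ} obtained
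\begin{equation}\label{eq:FZ}
\tfrac13\le c(\F)\le\tfrac37
\end{equation}
and left the value of $c(\F)$ open. To the best of our knowledge, $t(\F)$ was not known either.

We determine both thresholds. The usual parity construction gives $t(\F)\ge 1/2$, but it can be improved by adding vertices of full degree.

\begin{exmp}\label{ex}
Let $n\ge45$ and $D=\lfloor 8n/15\rfloor-2$. Partition $n$ vertices into sets $A$, $B$, and~$C$ with
\[
|A|=n-D-2\,,\qquad |B|=n-D-1\,,\qquad |C|=2D+3-n\,.
\]
The edges are all triples meeting $C$, all triples inside $B$, and all triples with two vertices in $A$ and one in $B$. A pair inside $A$ or inside $B$ has codegree at least $n-|A|-2=D$, and a pair between $A$ and $B$ has codegree $n-|B|-1=D$. So the minimum codegree is~$D$.

Give the vertices of $A$, $B$, and $C$ the weights $0$, $1$, and $2$, respectively. We claim that every copy $(ab\,|\,cde)$ has total weight at least $3$. If $ab$ has weight $0$, then $cde$ avoids $A$ and has weight at least $3$. If $ab$ has weight $1$, then $cde$ avoids $B$, so it meets $C$ and has weight at least $2$. In the remaining case it suffices that every edge has positive weight. Since
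\[
|B|+2|C|=3D+5-n<\tfrac35n\,,
\]
there are no $n/5$ disjoint copies of $\F$.
\end{exmp}

Our main result states that this example is asymptotically optimal, that is, $t(\F)=8/15$.

\begin{thm}[Main result]\label{thm:tile}
For every $\eps>0$ there is an integer $n_0$ such that every hypergraph $H$ on $n\ge n_0$ vertices with $5\mid n$ and $\delta_2(H)\ge(8/15+\eps)n$ has a perfect $\F$-tiling.
\end{thm}

Our second result shows that the lower bound in~\eqref{eq:FZ} is the true value.

\begin{thm}\label{thm:cover}
For every $\eps>0$ there is an integer $n_0$ such that in every hypergraph $H$ on $n\ge n_0$ vertices with $\delta_2(H)\ge(1/3+\eps)n$ each vertex lies in a copy of $\F$.
\end{thm}

Section~\ref{sec:tools} collects the tools we need from the absorption method. Theorem~\ref{thm:tile} is proved in Section~\ref{sec:tile} and Theorem~\ref{thm:cover}, independently, in Section~\ref{sec:cover}. Section~\ref{sec:conc} discusses exact versions. From now on, a \emph{copy} is always a copy of $\F$ and a \emph{tiling} is an $\F$-tiling.

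\section{The absorption method}\label{sec:tools}

We build a perfect tiling from an almost perfect one and a small set that absorbs the leftover vertices. The almost perfect tiling will come from a fractional one.

A \emph{fractional tiling} of $H$ assigns non-negative weights to the copies in $H$ so that the copies through any one vertex have total weight at most $1$. Its \emph{size} is the sum of all weights. We use the following special case of Kahn's version~\cite{Ka} of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}\label{thm:kahn}
For every $\zeta>0$ there is $\sigma>0$ with the following property. Suppose that a hypergraph has a fractional tiling of size $S$ in which the copies containing any two given vertices have total weight at most $\sigma$. Then it has a tiling with at least $(1-\zeta)S$ copies.
\end{thm}

The absorbing set is supplied by a lemma of Lo and Markstr\"om~\cite{LM15}, which requires the following notion.

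\begin{dfn}
An $n$-vertex hypergraph $H=(V,E)$ is \emph{$(k,\eta)$-closed} if for any two distinct vertices $u,v$ there are at least $\eta n^{5k-1}$ sets $S\subseteq V\setminus\{u,v\}$ of size $5k-1$ such that both $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$ have perfect tilings.
\end{dfn}

\begin{thm}[Absorbing lemma]\label{thm:abs}
For all $k\in\mathbb N$ and $\eta,\gamma>0$ there is $\xi>0$ such that the following holds for sufficiently large $n$. Every $(k,\eta)$-closed hypergraph $H=(V,E)$ on $n$ vertices has a set $U\subseteq V$ with $|U|\le\gamma n$ and $5\mid|U|$ such that $H[U\cup W]$ has a perfect tiling whenever $W\subseteq V\setminus U$, $|W|\le\xi n$, and $5\mid|W|$.
\end{thm}

We shall verify the hypotheses of these two theorems by looking at random subhypergraphs of bounded order and at their blow-ups. This way of organising a tiling proof is due to Lang~\cite{La}. It rests on two standard facts. The first follows from Hoeffding's inequality for the hypergeometric distribution and a union bound over the at most $\binom{s+2}{2}$ pairs involved.

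\begin{fact}\label{f:sample}
Let $\gamma>0$, let $s$ be sufficiently large in terms of $\gamma$, and let $n$ be sufficiently large in terms of $s$. Suppose that $H=(V,E)$ has $n$ vertices, that $\delta_2(H)\ge dn$, and that $X\subseteq V$ has at most two elements. Then all but a $\gamma$-fraction of the $s$-element sets $W\subseteq V\setminus X$ satisfy $|N(p)\cap W|\ge(d-\gamma)s$ for every pair $p\subseteq W\cup X$.
\end{fact}

The second goes back to Erd\H os~\cite{Er} and follows by applying Jensen's inequality once in each coordinate.

\begin{fact}\label{f:box}
Let $|V|=n$, let $\mathcal B\subseteq V^s$ satisfy $|\mathcal B|\ge cn^s$, and let $z_1,\dots,z_s$ be positive integers. Then there are at least $c^{z_1\cdots z_s}n^{z_1+\dots+z_s}$ families $(x_{i,j})_{i\in[s],\,j\in[z_i]}$ of elements of $V$ such that $(x_{1,j_1},\dots,x_{s,j_s})\in\mathcal B$ for all choices of $j_1,\dots,j_s$.
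\end{fact}

\section{Finding perfect tilings}\label{sec:tile}

Theorem~\ref{thm:tile} is deduced from two lemmas. The first provides fractional tilings and is the source of the constant $8/15$. The second excludes divisibility obstructions. Both proofs repeatedly use the following observation:
\begin{equation}\label{eq:obs}
\text{if $cd\subseteq N(ab)$, then every $e\in N(ab)\cap N(cd)$ yields a copy $(ab\,|\,cde)$.}
\end{equation}

\begin{lemma}\label{lem:frac}
For every $\zeta>0$ and all sufficiently large $m$, every hypergraph $H=(V,E)$ on $15m$ vertices with $\delta_2(H)\ge(8+\zeta)m$ has a fractional tiling of size at least $(3-\zeta)m$.
\end{lemma}

\begin{proof}
Suppose not, and consider a fractional tiling of maximum size together with an optimal solution of the dual linear program. The latter is a function $w\colon V\to[0,\infty)$ such that
\begin{equation}\label{eq:dual}
\text{every copy has weight at least $1$}
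\qquad\text{and}\qquad
w(V)<3m\,,
\end{equation}
where the weight $w(X)$ of a vertex set is the sum of the weights of its elements. At most $5(3-\zeta)m$ vertices are fully covered by the fractional tiling. By complementary slackness, the set $Z$ of vertices of weight $0$ therefore has size at least $5\zeta m$.

We first locate a set $T$ of heavy vertices and a set $P$ all of whose edges are heavy. Since the total weight is small, many pairs in $P$ will have few neighbours in $P$, and hence many in the rest of the hypergraph. In the last step this leads to a copy of weight less than $1$.

\smallskip\noindent
\textbf{Step 1: The sets $T$, $P$, and $Q$.}
Let $T$ consist of the $m$ heaviest vertices, with ties broken arbitrarily here and below. Fix $x\in Z$ and call a vertex $y\ne x$ \emph{rich} if $|N(xy)\cap Z|\ge2$. A vertex that is not rich lies in $N(xx')$ for at most one $x'\in Z\setminus\{x\}$. So we can choose $x'\in Z\setminus\{x\}$ such that all but at most $15m/(|Z|-1)\le4/\zeta$ vertices of $N(xx')$ are rich.

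As $m$ is large, we can select $7m+56$ rich vertices from $N(xx')\setminus T$. Let $L$ consist of the $56$ lightest of them, and enumerate the others as
\[
P=\{p_1,\dots,p_{7m}\}\qquad\text{with}\qquad w(p_1)\le\dots\le w(p_{7m})\,.
\]
Put $\alpha=w(p_1)$ and $Q=V\setminus(T\cup P)$, so that $|Q|=7m$ and $L\subseteq Q$. Since $w(x)=w(x')=0$,
\begin{equation}\label{eq:heavy}
\text{every edge inside $L\cup P$ has weight at least $1$.}
\end{equation}

The vertex $p_1$ is rich, so there is a pair $x_1x_2\subseteq N(xp_1)\cap Z$. The set $N(xp_1)\cap N(x_1x_2)$ has at least $8m+8m-15m=m$ elements. By~\eqref{eq:obs} and~\eqref{eq:dual} each of them has weight at least $1-\alpha$. Hence
\begin{equation}\label{eq:T}
w(T)\ge m(1-\alpha)\,.
\end{equation}

\smallskip\noindent
\textbf{Step 2: Pairs with few neighbours in $P$.}
Let $t\in\{0,\dots,2m\}$ be the largest integer such that
\begin{equation}\label{eq:t}
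\alpha+w(p_{3m+i})+w(p_{7m+1-i})\ge1\qquad\text{for all }1\le i\le t\,,
\end{equation}
and set
\[
r=2m-t\,,\qquad \beta=w(p_{3m+t+1})\,,\qquad Y=\{p_1,\dots,p_{3m+t}\}\,.
\]
The first $3m$ vertices of $P$ have weight at least $\alpha$ each, the $t$ pairs in~\eqref{eq:t} have weight at least $1-\alpha$ each, and the remaining $2r$ vertices of $P$ have weight at least $\beta$ each. Together with~\eqref{eq:T} this gives
\[
w(T\cup P)\ge m(1-\alpha)+3m\alpha+t(1-\alpha)+2r\beta=3m+r(\alpha+2\beta-1)\,.
\]
For $j\in\{0,1,2,3\}$ let $Q_j$ consist of the $7m-jr$ lightest vertices of $Q$, so that $Q=Q_0\supseteq Q_1\supseteq Q_2\supseteq Q_3$, and let $\gamma_j$ be the largest weight in $Q_j$. The $r$ vertices of $Q_{j-1}\setminus Q_j$ have weight at least $\gamma_j$, whence $w(Q)\ge r(\gamma_1+\gamma_2+\gamma_3)$. From $w(V)<3m$ we now obtain $r>0$ and
\begin{equation}\label{eq:light}
\alpha+2\beta+\gamma_1+\gamma_2+\gamma_3<1\,.
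\end{equation}

Since $t<2m$, the maximality of $t$ yields $\alpha+\beta+w(p_{7m-t})<1$. Consider distinct vertices $a\in L$ and $y\in L\cup Y$. We have $w(a)\le\alpha$ and $w(y)\le\beta$, so by~\eqref{eq:heavy} none of $p_1,\dots,p_{7m-t}$ lies in $N(ay)$. Thus $N(ay)$ has at most $m+t$ elements in $T\cup P$ and at least $7m-t$ in $Q$. In other words,
\begin{equation}\label{eq:miss}
|Q\setminus N(ay)|\le t\qquad\text{for all distinct $a\in L$ and $y\in L\cup Y$.}
\end{equation}

\smallskip\noindent
\textbf{Step 3: Finding a light copy.}
Put $\tau=t/m\in[0,2)$. For $(q,y)\in Q\times Y$ let $\ell(q,y)$ be the number of $a\in L$ with $q\in N(ay)$. By~\eqref{eq:miss} the average of $\ell(q,y)/56$ is at least $1-\tau/7$. For a uniformly random pair $ab\subseteq L$, the probability of $q\in N(ay)\cap N(by)$ is at least $(\ell(q,y)/56)^2-1/56$. By convexity we can therefore fix a pair $ab\subseteq L$ for which the sets
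\[
M_y=Q\setminus\bigl(N(ay)\cap N(by)\bigr)
\]
satisfy
\[
\frac1{|Y|}\sum_{y\in Y}|M_y|\le7m\Bigl(1-\Bigl(1-\frac\tau7\Bigr)^2+\frac1{56}\Bigr)
=\Bigl(2\tau-\frac{\tau^2}7+\frac18\Bigr)m\,.
\]
By~\eqref{eq:miss} each $M_y$ has size at most $2\tau m$, and so
\begin{equation}\label{eq:M}
\frac1{|Y|}\sum_{y\in Y}|M_y|^2\le\Bigl(4\tau^2-\frac27\tau^3+\frac12\Bigr)m^2\,.
\end{equation}

For $j\in\{1,2,3\}$ put $U_j=Q_j\cap N(ab)$. Then $U_1\supseteq U_2\supseteq U_3$, and~\eqref{eq:miss} gives
\[
|U_1|\ge5m\,,\qquad |U_2|\ge3m+t=|Y|\,,\qquad |U_3|\ge m+2t\,.
\]
Let $\Sigma$ be the number of $(u,u',y)\in U_3\times U_2\times Y$ with $uu'y\in E$. We bound $\Sigma$ from both sides.

Let $u\in U_3$ and $u'\in U_2$ be distinct. A vertex $u''\in U_1\cap N(uu')$ would give a copy $(ab\,|\,uu'u'')$ of weight at most $2\alpha+\gamma_1+\gamma_2+\gamma_3$, which is less than $1$ by~\eqref{eq:light} and $\alpha\le\beta$. So $N(uu')$ avoids $U_1$. It misses at most $7m$ vertices altogether, and hence at most $2m$ vertices of $Y$. Consequently,
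\[
\Sigma\ge(m+2t)(|Y|-1)(m+t)\,.
\]

Now let $uu'y$ be an edge with $u,u'\in U_2$ and $y\in Y$. If $u\notin M_y$, then $a,b,u'\in N(uy)$, and $(uy\,|\,abu')$ is a copy of weight at most $2\alpha+\beta+2\gamma_2$. This is again less than $1$ by~\eqref{eq:light}, since $\alpha\le\beta$ and $\gamma_2\le\gamma_1$. Hence $u\in M_y$, and in the same way $u'\in M_y$. Consequently,
\[
\Sigma\le\sum_{y\in Y}|M_y|^2\,.
\]

We divide both estimates by $|Y|m^2$ and use~\eqref{eq:M}, $|Y|\ge3m$, and $(1+2\tau)(1+\tau)\le15$ to get
\[
(1+2\tau)(1+\tau)-\frac5m\le4\tau^2-\frac27\tau^3+\frac12\,.
\]
This rearranges to
\[
\frac12+\frac\tau7\bigl(21-14\tau+2\tau^2\bigr)\le\frac5m\,.
\]
The quadratic in parentheses decreases on $[0,2]$ and equals $1$ at $\tau=2$. So for $m>10$ we have reached a contradiction.
\end{proof}

In Example~\ref{ex} the obstruction is a lack of space. The next lemma shows that obstructions of parity type already disappear just above codegree $n/2$.

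\begin{lemma}\label{lem:lattice}
Let $H=(V,E)$ be a hypergraph on $n\ge8$ vertices with $\delta_2(H)\ge n/2+2$, and let $\phi$ be a map from $V$ to an abelian group. If the values of $\phi$ on every copy sum to zero, then $\phi$ is constant.
\end{lemma}

\begin{proof}
Any two neighbourhoods share at least four vertices. Hence, by~\eqref{eq:obs}, for every vertex there is a copy containing it and a copy avoiding it.

For a pair $p=ab$ write $\phi(p)=\phi(a)+\phi(b)$. Call two pairs $p$ and $q$ \emph{linked} if $q\subseteq N(p)$ or $p\subseteq N(q)$. For linked pairs,~\eqref{eq:obs} gives
\begin{equation}\label{eq:link}
\phi(v)=-\phi(p)-\phi(q)\qquad\text{for all }v\in N(p)\cap N(q)\,.
\end{equation}
We claim that linked pairs $p$ and $q$ always satisfy
\begin{equation}\label{eq:tors}
2\phi(p)=2\phi(q)\qquad\text{and}\qquad 0\in\{5\phi(p),5\phi(q)\}\,.
\end{equation}

To see this, choose a pair $r\subseteq N(p)\cap N(q)$ and then a pair $s\subseteq N(p)\cap N(r)$. By~\eqref{eq:link},
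\[
\phi(r)=-2\phi(p)-2\phi(q)\qquad\text{and}\qquad\phi(s)=-2\phi(p)-2\phi(r)=2\phi(p)+4\phi(q)\,.
\]
In the cyclic sequence $p,q,r,s$ consecutive pairs are linked. Their four neighbourhoods have more than $2n$ elements in total, so some vertex lies in three of them. Applying~\eqref{eq:link} twice to this vertex gives $\phi(p)=\phi(r)$ or $\phi(q)=\phi(s)$, that is,
\begin{equation}\label{eq:32}
3\phi(p)+2\phi(q)=0\qquad\text{or}\qquad2\phi(p)+3\phi(q)=0\,.
\end{equation}
By symmetry we may assume the former, so that $\phi(r)=\phi(p)$. Now~\eqref{eq:32}, applied to the linked pairs $p$ and $r$, gives $5\phi(p)=0$. Thus $2\phi(q)=-3\phi(p)=2\phi(p)$, and~\eqref{eq:tors} follows.

Let $y,y'$ be distinct vertices of a neighbourhood $N(p)$, and let $c$ be a third vertex of $N(p)$. Both $cy$ and $cy'$ are linked to $p$, so~\eqref{eq:tors} yields $2\phi(y)=2\phi(y')$. If $5\phi(p)\ne0$, then it also yields $5\phi(y)=5\phi(y')$, and hence $\phi(y)=\phi(y')$. Therefore
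\begin{equation}\label{eq:mono}
\text{$\phi$ is constant on $N(p)$ whenever $5\phi(p)\ne0$.}
\end{equation}
Any two vertices $y,y'$ lie in a common neighbourhood $N(ab)$: take any third vertex $a$ and any $b\in N(ay)\cap N(ay')$. So $2\phi$ is constant on $V$. Summing $2\phi$ over a copy shows that $10\phi$ vanishes everywhere. For every pair $ab$ it follows that
\[
5\phi(ab)=10\phi(a)+5\bigl(\phi(b)-\phi(a)\bigr)=\phi(b)-\phi(a)\,.
\]

Suppose that $\phi$ is not constant. By~\eqref{eq:mono} there is a value $\mu$ whose preimage $M$ has more than $n/2$ elements, and $N(ab)\subseteq M$ holds whenever $\phi(a)\ne\phi(b)$. If there were two vertices $a,a'\notin M$, then any $b\in N(aa')\cap M$ would give $a'\in N(ab)\subseteq M$. So exactly one vertex $a$ lies outside $M$. A copy avoiding $a$ and a copy containing $a$ now show $5\mu=0=4\mu+\phi(a)$. Hence $\phi(a)=\mu$, a contradiction.
\end{proof}

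It remains to combine the two lemmas with the tools of Section~\ref{sec:tools}.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
Let $H=(V,E)$ be as in the theorem, with $n$ sufficiently large. We first show that $H$ is $(k,\eta)$-closed for some absolute constants $k$ and $\eta>0$.

Let $s$ be a large constant and fix distinct $u,v\in V$. By Fact~\ref{f:sample}, at least $n^s/2$ sequences $(x_1,\dots,x_s)$ of distinct vertices of $V\setminus\{u,v\}$ have the property that every pair in $\{u,v,x_1,\dots,x_s\}$ has at least $s/2+2$ neighbours among the $x_i$. Identifying $x_i$ with $i$, each such sequence induces a hypergraph on $\{u,v\}\cup[s]$. So for some $c=c(s)>0$ there is a set $\mathcal B$ of at least $cn^s$ such sequences that all induce the same hypergraph $K$.

Let $K_0$ be the restriction of $K$ to $[s]$, and let $\Lambda\subseteq\mathbb Z^s$ be generated by the indicator vectors of the copies in $K_0$. We apply Lemma~\ref{lem:lattice} to the map sending $i\in[s]$ to the class of the $i$th unit vector in $\mathbb Z^s/\Lambda$. It shows that $\Lambda$ contains every vector with coordinate sum zero. By~\eqref{eq:obs}, the vertex $u$ forms a copy with some four vertices of $[s]$, and so does $v$. Let $\mathbf a$ and $\mathbf b$ be the indicator vectors of these two quadruples. Then $\mathbf a-\mathbf b\in\Lambda$, so there is a vector $\mathbf z=(z_1,\dots,z_s)$ such that each of $\mathbf z-\mathbf a$ and $\mathbf z-\mathbf b$ is a sum of indicator vectors of copies in $K_0$, with repetitions allowed. By adding further copies we may assume that all $z_i$ are positive. As there are only finitely many possibilities for $K$, we may also assume that $z_1+\dots+z_s=5k-1$ for an integer $k$ depending only on $s$.

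Fact~\ref{f:box} now provides $c^{z_1\cdots z_s}n^{5k-1}$ families $(x_{i,j})$, of which only $O(n^{5k-2})$ repeat a vertex. The vertex set $S$ of any other family spans, together with $u$ and $v$, a blow-up of $K$ in which $i$ is replaced by $z_i$ vertices. By the choice of $\mathbf z$, both $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$ have perfect tilings. Each $S$ arises from at most $(5k-1)!$ families. Hence $H$ is $(k,\eta)$-closed for some $\eta=\eta(s)>0$.

Theorem~\ref{thm:abs} with $\gamma=\eps/2$ yields a constant $\xi>0$ and an absorbing set $U$. The hypergraph $H'=H-U$ has $n'$ vertices, where $5\mid n'$, and satisfies $\delta_2(H')\ge(8/15+\eps/2)n'$. It suffices to find a tiling of $H'$ that leaves at most $\xi n$ vertices uncovered.

Put $\zeta=\min\{\xi,\eps\}/4$ and $h=15m$, where $m$ is large in terms of $\zeta$. By Fact~\ref{f:sample}, all but a $\zeta$-fraction of the $h$-element vertex sets of $H'$ induce hypergraphs of minimum codegree at least $(8+\zeta)m$. By Lemma~\ref{lem:frac}, each of these has a fractional tiling of size at least $(1-\zeta)h/5$. Add up these fractional tilings and divide by $\binom{n'-1}{h-1}$. The result is a fractional tiling of $H'$ of size at least $(1-\zeta)^2n'/5$, in which the copies through any two vertices have total weight at most $(h-1)/(n'-1)$. For large $n$, Theorem~\ref{thm:kahn} gives a tiling of $H'$ that misses at most $3\zeta n'\le\xi n$ vertices. These vertices and $U$ together have a perfect tiling, and the proof is complete.
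\end{proof}

\section{Covering a vertex}\label{sec:cover}

To prove Theorem~\ref{thm:cover} we apply Szemer\'edi's regularity lemma to the link graph of an uncovered vertex. The following lemma will show that the reduced graph is triangle-free. For a graph $R$ let $R^*$ be the graph on the same vertex set in which two vertices are adjacent if they have no common neighbour in $R$.

\begin{lemma}\label{lem:graph}
Let $R$ be a graph on $k$ vertices such that
\begin{enumerate}
\item[(i)] both $R$ and $R^*$ have minimum degree greater than $k/3$, and
\item[(ii)] for every vertex $y$ in a triangle of $R$ there is an independent set $I$ of $R$ with $|I|>k/3$ and $I\cap N_R(y)=\varnothing$.
\end{enumerate}
Then both $R$ and $R^*$ are triangle-free.
\end{lemma}

The last two paragraphs of the proof adapt the argument behind Brandt's theorem~\cite{Br} that dense maximal triangle-free graphs contain no induced cube, in the form given by \L uczak, Polcyn, and Reiher~\cite{LPR}.

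\begin{proof}
A triangle in $R^*$ would give three disjoint $R$-neighbourhoods, contrary to~(i). Define a graph $D$ with two vertices $y^+,y^-$ for every $y\in V(R)$ as follows. Each edge $yz$ of $R^*$ gives the edges $y^+z^+$ and $y^-z^-$, and each edge $yz$ of $R$ gives the edges $y^+z^-$ and $y^-z^+$. A triangle in $D$ would come from a triangle of $R^*$, or from an edge of $R^*$ whose ends have a common neighbour in $R$. So $D$ is triangle-free, and by~(i) its minimum degree exceeds $|V(D)|/3$.

We claim that every $y\in V(R)$ satisfies $N_R(y)\cap N_{R^*}(y)\ne\varnothing$, so that $y^+$ and $y^-$ have a common neighbour in $D$. If $y$ is in no triangle of $R$, then $N_R(y)\subseteq N_{R^*}(y)$. Otherwise take $I$ as in~(ii). For $z\in I\cap N_{R^*}(y)$ the sets $I$, $N_R(y)$, and $N_R(z)$ would be disjoint, which is impossible. So $N_R(y)$ and $N_{R^*}(y)$ both avoid $I$, and therefore they intersect.

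Suppose that $y_1y_2y_3$ is a triangle of $R$. The six vertices $y_i^\pm$ form a cycle of length six in $D$, and by averaging some vertex of $D$ is adjacent to three of them. As $D$ is triangle-free, these are $y_1^+,y_2^+,y_3^+$ or $y_1^-,y_2^-,y_3^-$. So there is a vertex $y_4$ joined to each of $y_1,y_2,y_3$ in $R$ or in $R^*$. In particular, any two of the four pairs $P_i=\{y_i^+,y_i^-\}$ are joined by a perfect matching in $D$.

For $i\in[4]$ choose a common neighbour $c_i$ of $P_i$, in such a way that the number $e$ of index pairs $i<j$ with $c_ic_j\in E(D)$ is as large as possible. Put $T_i=P_i\cup\{c_i\}$. A vertex with more than one neighbour in $T_i$ is a common neighbour of $P_i$. Such a vertex is adjacent neither to $c_i$ nor to any vertex of the other pairs $P_j$.

By averaging, some vertex $v$ satisfies $\sum_{i=1}^4|N_D(v)\cap T_i|\ge5$. After renumbering, $v$ is a common neighbour of $P_4$ and is adjacent to $c_1,c_2,c_3$. Then there are no edges among $c_1,c_2,c_3$, and so $e\le3$. Similarly, some vertex $v'$ satisfies $\sum_{i=1}^3|N_D(v')\cap T_i|\ge4$. After renumbering the first three indices, $v'$ is a common neighbour of $P_3$ and is adjacent to $c_1$ and $c_2$. But now the choice $c_1,c_2,v',v$ has at least four adjacent pairs, contradicting the maximality of $e$.
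\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume $\eps<1$. Put $\varrho=\eps/10$ and $\eta=\varrho^2/4$, and let $n$ be large. Suppose that a vertex $x$ of $H=(V,E)$ lies in no copy. Its link graph $G$ has the vertex set $V\setminus\{x\}$ and the edges $ab$ with $xab\in E$. It has minimum degree at least $(1/3+\eps)n$, and it has the following two properties.
\begin{enumerate}
\item[(a)] The three vertices of an edge of $H$ have no common neighbour in $G$, since there is no copy $(xb\,|\,cde)$.
\item[(b)] If $ab\in E(G)$, then $N(ab)$ contains no edge of $G$, since there is no copy $(ab\,|\,xde)$.
\end{enumerate}

Recall that a pair $(X,Y)$ of disjoint vertex sets in a graph is \emph{$\eta$-regular} if the density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$ differs from the density of $(X,Y)$ by at most $\eta$. The degree form of the regularity lemma~\cite{KS} provides a partition $V_0,V_1,\dots,V_k$ of $V(G)$, with $k$ bounded in terms of $\eta$, and a spanning subgraph $G'\subseteq G$ such that
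\begin{itemize}
\item $|V_0|\le\eta n$, and $V_1,\dots,V_k$ are independent in $G'$ and have a common size $\ell$,
\item every vertex loses at most $(\varrho+\eta)n$ neighbours in passing from $G$ to $G'$, and
\item for distinct $i,j\in[k]$ the pair $(V_i,V_j)$ is $\eta$-regular in $G'$, with a density $g_{ij}$ that is either $0$ or greater than $\varrho$.
\end{itemize}
Put $g_{ii}=0$, and let $R$ be the graph on $[k]$ whose edges are the pairs $ij$ with $g_{ij}>0$. For every $i\in[k]$ we have
\begin{equation}\label{eq:g}
\sum_{j\in N_R(i)}g_{ij}\ge\Bigl(\frac13+\frac\eps2\Bigr)k\,.
\end{equation}
Regularity also has the following consequence.
\begin{enumerate}
\item[(c)] If $ij\in E(R)$ and $X\subseteq V_j$ has size at least $\eta\ell$, then fewer than $\eta\ell$ vertices of $V_i$ have fewer than $\varrho|X|/2$ $G'$-neighbours in $X$.
\end{enumerate}

We check the hypotheses of Lemma~\ref{lem:graph}. For $i,j\in[k]$ let $b_{ij}$ be the proportion of triples $(u,u',v)\in V_i\times V_i\times V_j$ that form an edge of $H$. Suppose that $i$ and $j$, possibly equal, have a common neighbour $h$ in $R$. Choosing $u$, $u'$, and $v$ one after another and applying~(c) each time, we see that all but a $3\eta$-fraction of these triples have a common $G'$-neighbour in $V_h$. So~(a) gives $b_{ij}\le3\eta$. On the other hand, the codegree condition for the pairs in $V_i$ gives
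\[
\ell\sum_{j=1}^kb_{ij}\ge\Bigl(1-\frac1\ell\Bigr)\Bigl(\Bigl(\frac13+\eps-\eta\Bigr)n-1\Bigr)\,.
\]
Since $n\ge k\ell$ and $\ell$ is large, it follows that
\begin{equation}\label{eq:b}
\sum_{j\in N_{R^*}(i)}b_{ij}\ge\Bigl(\frac13+\frac\eps2\Bigr)k\,.
\end{equation}
Now~\eqref{eq:g} and~\eqref{eq:b} imply~(i).

For~(ii), let $hij$ be a triangle of $R$. By~(c), some $a\in V_i$ has at least $\varrho\ell/2$ $G'$-neighbours in each of $V_j$ and $V_h$. By~(c) again, $a$ has a $G'$-neighbour $a'\in V_j$ such that the set $W$ of common $G'$-neighbours of $a$ and $a'$ in $V_h$ has size at least $\varrho^2\ell/4=\eta\ell$. Let
\[
I=\bigl\{f\in[k]\colon|N(aa')\cap V_f|\ge\eta\ell\bigr\}\,.
\]
From $|N(aa')|\le|I|\ell+2\eta n+1$ we get $|I|>k/3$. By~(b) and~(c), the set $I$ is independent in $R$. By~(a), no vertex of $N(aa')\setminus\{x\}$ has a $G$-neighbour in $W$, so~(c) shows that $I\cap N_R(h)=\varnothing$. This proves~(ii).

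By Lemma~\ref{lem:graph}, both $R$ and $R^*$ are triangle-free. The former means $R\subseteq R^*$, and the latter gives $e(R^*)\le k^2/4$ by Mantel's theorem. For distinct $i$ and $j$, the number $b_{ij}+b_{ji}$ is the average of
\[
\frac{|N(uv)\cap V_i|+|N(uv)\cap V_j|}{\ell}
\]
over all $(u,v)\in V_i\times V_j$. This quantity is always at most $2$. If $uv\in E(G')$, then by~(b) and~(c) it is at most $1+\eta$. Hence $b_{ij}+b_{ji}\le2+\eta-g_{ij}$. Summing over the edges of $R^*$ and using~\eqref{eq:b}, \eqref{eq:g}, and $R\subseteq R^*$, we obtain
\[
\Bigl(\frac13+\frac\eps2\Bigr)k^2\le\sum_{ij\in E(R^*)}(b_{ij}+b_{ji})
\le(2+\eta)\frac{k^2}4-\frac{k^2}6=\Bigl(\frac13+\frac\eta4\Bigr)k^2\,.
\]
This contradicts $\eta<\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The three kinds of obstruction to a perfect $\F$-tiling disappear at three different values of $\delta_2(H)/n$:
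\[
\text{covering at }\tfrac13\,,\qquad
\text{divisibility at }\tfrac12\,,\qquad
\text{space at }\tfrac8{15}\,.
\]
The upper bounds are Theorem~\ref{thm:cover}, Lemma~\ref{lem:lattice}, and Lemma~\ref{lem:frac}. To see that the middle value is sharp, take the edges of Example~\ref{ex} with $C=\varnothing$ and with $|A|$ odd and close to $n/2$. Every copy then meets $A$ in an even number of vertices.

Both of our theorems are asymptotic, and we have not determined the exact codegree conditions. For tilings it is natural to ask whether Example~\ref{ex} is exactly extremal.

\begin{quest}
Let $n$ be a sufficiently large multiple of five. Does every $n$-vertex hypergraph $H$ with $\delta_2(H)\ge\lfloor8n/15\rfloor-1$ have a perfect $\F$-tiling?
\end{quest}

For coverings, the regularity lemma leads to a weak error term. By~\cite{FMPV}, minimum codegree $n/3+O(1)$ forces one copy of $\F$, and we do not know whether it also forces a copy through every vertex.

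\end{document}
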